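\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\SO}{{\mathcal O}}
\newcommand{\tD}{{\mathsf D}}
\newcommand{\tE}{{\mathsf E}}
\newcommand{\ol}{\overline}
\newcommand{\bK}{{\overline{K}}}
\newcommand{\lkd}{\overline{\kappa}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\begin{document}
\title[Optimal base changes for $\A^1$-fibrations]
{Optimal base changes for deformations of $\A^1$-fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f:Y\to T$ be a family of smooth affine surfaces with $\A^1$-fibrations in characteristic zero. It is known that $f$
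is factored by an $\A^1$-fibration after a finite base change. We determine the optimal bound for the degree of this base
change. For fibrations of affine type it is $2$, even if the fibers are only normal. In general it depends on the Picard
number $\rho$ of the fibers: it is $2$ for $\rho\le3$, it is $24,32,144,576$ for $\rho=4,5,6,7$, and it is
$\max(17280,2^\rho)$ for $\rho\ge8$. We also decide when no base change is needed. Over any field of characteristic zero,
a smooth affine surface of negative log Kodaira dimension has an $\A^1$-fibration if and only if it is birationally ruled
and, in case it is rational, has a rational point at infinity.
\end{abstract}

\maketitle

\section*{Introduction}

An $\A^1$-fibration on an affine surface is of affine type or of complete type according as its base curve is affine or
complete. Suppose that the general fibers of a morphism $f:Y\to T$ are smooth affine surfaces with $\A^1$-fibrations.
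One would like to choose these fibrations so that they come from a single $\A^1$-fibration on $Y$. Monodromy may prevent
this, and we denote by $d(f)$ the least degree of a base change after which it becomes possible.

Gurjar-Masuda-Miyanishi \cite[Theorem 2.8]{GMM} proved that $d(f)$ is finite if $T$ is a complex curve and the fibrations
are of affine type. They also proved that $d(f)=1$ if the fibrations extend to $\BP^1$-fibrations on the fibers of a log
smooth completion whose section at infinity has no monodromy. Dubouloz-Kishimoto \cite{DK2} extended the finiteness to
both types and to bases of any dimension, over ground fields of infinite transcendence degree, which settled
\cite[Conjecture 5.2]{GMM}. In \cite{DK4} they treated cylinders in fibers of any dimension over uncountable fields.
They also showed that $d(f)=1$ for irrational surfaces, and gave examples with $d(f)>1$ \cite{DK1,DK2}. These finiteness
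theorems give no bound for $d(f)$. Our purpose is to find the optimal bounds, and to replace the sufficient condition on
the monodromy by a condition which is necessary and sufficient.

In Section 1 we reduce the problem to the generic fiber. The ground field is any algebraically closed field of
characteristic zero, $T$ has any dimension, and the hypothesis is needed only for a Zariski dense set of fibers.
In Section 2 we prove that $d(f)\le2$ for fibrations of affine type, even if the fibers are only normal
(Theorem \ref{thm:affinefamily}). We also determine the surfaces for which the descent question
\cite[Problem 2.13]{GMM} has a negative answer (Theorem \ref{thm:affine}). The first such surfaces were found in \cite{DK2}.

Sections 3 and 4 deal with both types. The central result is a form of the theorem of Miyanishi-Sugie and Fujita over a
non-closed field (Theorem \ref{thm:criterion}). When $T$ is a curve, it says that the only obstruction is birational:
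$d(f)=1$ if and only if the generic fiber is birationally ruled over the function field of $T$. We deduce, for any $T$,
that $d(f)\le N(\rho)$, where $\rho$ is the Picard number of a general fiber and $N$ is the following function
(Theorem \ref{thm:family}).
\begin{equation}\label{eq:N}
\begin{array}{c|ccccccc}
\rho & \le3 & 4 & 5 & 6 & 7 & 8,\ldots,14 & \ge15\\ \hline
N(\rho) & 2 & 24 & 32 & 144 & 576 & 17280 & 2^\rho
\end{array}
\end{equation}
The values above $2$ come from the Milnor fibers of the rational double points of types $\tD$ and $\tE$. In Section 5 we
show that $N(\rho)$ is attained for every $\rho$, and by a family over a curve if $\rho\ge1$ (Theorem \ref{thm:sharp}).
We also show that the birational criterion fails for singular fibers, and that the bound $2$ for $G_a$-actions has no
analogue for fibers of dimension three. We do not bound $d(f)$ for singular fibers which have only fibrations of
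complete type.

Several earlier results are close to ours. Dubouloz-Mangolte \cite{DM} constructed real $\A^1$-fibrations on
$\Q$-acyclic real surfaces of negative log Kodaira dimension with real locus $\R^2$. Cylinders in minimal
\emph{projective} surfaces over non-closed fields, where there is no boundary to avoid, were studied by
Dubouloz-Kishimoto \cite{DK3} and Sawahara \cite{Sa}. Blanc \cite{Bl} proved that the generic fibers of the Klein
polynomials of types $\tD$ and $\tE$ are not rational, and found the extensions which make them rational. The minimal model
program was already used to find relative cylinders in \cite{DK2,DK4}. We combine it with Pinkham's degeneration to a cone
\cite{P2}, the classification of Koll\'ar and Shepherd-Barron \cite{KSB}, and Iskovskikh's rationality criterion \cite{Is}.

\section{Passage to the generic fiber}

Let $K$ be a field of characteristic zero and let $G={\rm Gal}(\bK/K)$. Surfaces over $K$ are geometrically integral.
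Components of curves, singular fibers and intersection numbers always refer to $\bK$, and an object over $\bK$ is called
\emph{stable} if $G$ preserves it. The words \emph{rational} and \emph{ruled} refer to $K$ unless we add
``geometrically''. Thus a surface is ruled if it is $K$-birational to $B\times\BP^1$ for a curve $B$ over $K$.
An \emph{$\A^1$-fibration} on a surface is a $K$-morphism onto a smooth curve whose generic fiber is the affine line.

Let $X$ be a normal affine surface over $K$. A \emph{completion} $(V,D)$ of $X$ is a normal projective surface $V\supset X$
over $K$ which is smooth along $D=V\setminus X$, and such that $D$ has simple normal crossings over $\bK$. The curve $D$ is
connected and is the support of an effective ample divisor \cite{Go}. By the Hodge index theorem, the intersection form is
therefore nondegenerate on the span of the numerical classes of its components. The \emph{weighted graph} of $D$ records
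the genera and self-intersections of the components. A chain of smooth rational curves is \emph{admissible} if all its
self-intersections are $\le-2$. If $X$ is smooth, its \emph{Picard number} $\rho(X)$ is the Picard number of $V_\bK$ minus
the rank of the span of the components of $D$.

We use the following standard facts without further mention; see \cite{Mi} and \cite[\S1]{DK2}.
\begin{enumerate}
\item[(a)] If $X$ is smooth, then $X_\bK$ has an $\A^1$-fibration if and only if $\lkd(X)=-\infty$ \cite{MS}.
\item[(b)] A stable $\A^1$-fibration on $X_\bK$ descends to $X$. If $X$ is not geometrically rational, then $X_\bK$ has at
most one $\A^1$-fibration.
\item[(c)] An $\A^1$-fibration on an open subset of $X$ extends to $X$. The surface $X$ has an $\A^1$-fibration of affine
type if and only if it has a nontrivial $G_a$-action.
\item[(d)] A singular fiber of a $\BP^1$-fibration on a smooth surface is a tree of smooth rational curves with normal
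crossings, and it contains a $(-1)$-curve. Such a curve meets at most two other components of the fiber, and only one if
its multiplicity is one. Two $(-1)$-curves in a fiber which meet make up the whole fiber.
\end{enumerate}

\begin{lem}\label{lem:graph}
Let $(V,D)$ be a completion of a normal affine surface $X$.
\begin{enumerate}
\item[(1)] Whether $X_\bK$ has an $\A^1$-fibration of affine type depends only on the weighted graph of $D$.
\item[(2)] If it has one, and $D$ is a tree whose components are stable and isomorphic to $\BP^1_K$, then $X$ has one.
\end{enumerate}
\end{lem}

\begin{proof}
The surface $X_\bK$ has such a fibration if and only if some completion of $X_\bK$ has a rational boundary component $F$
with $F^2=0$ which meets the rest of the boundary in exactly one point. Indeed, such an $F$ is a fiber of a
$\BP^1$-fibration, whose restriction is as required. Conversely, we eliminate the base points of the given fibration and
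contract a fiber lying in the boundary onto the component which meets the section at infinity.

Any two completions are joined by blowing-ups and blowing-downs in the boundary. These can be imitated on any completion
with the same weighted graph, which proves (1). Under the hypothesis of (2) they can be imitated over $K$, because the nodes
are rational points and each component has infinitely many rational points. The resulting curve $F$ is stable, and hence so
is the fibration.
\end{proof}

Let $k$ be an algebraically closed field of characteristic zero. By a \emph{family} we mean a dominant morphism $f:Y\to T$
of irreducible affine $k$-varieties whose general fibers are irreducible normal surfaces. Its generic fiber $Y_\eta$ is a
normal affine surface over $K=k(T)$. The family is a \emph{log deformation} if $T$ is smooth and $f$ extends to a smooth
projective morphism $\ol Y\to T$ such that $\ol Y\setminus Y$ is a simple normal crossing divisor all of whose strata are
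smooth over $T$.

We say that $f$ is \emph{factored by an $\A^1$-fibration} if, after shrinking $T$, it factors through a morphism $Y\to Z$
whose generic fiber is the affine line. This holds if and only if $Y_\eta$ has an $\A^1$-fibration \cite[\S2.1]{DK2}.
For a surface $X$ over $K$, let $d(X)$ be the least degree of an extension $L/K$ such that $X_L$ has an $\A^1$-fibration.
Then $d(f):=d(Y_\eta)$ is the least degree of a finite \'etale covering of a dense open subset of $T$ over which $f$ is
factored by an $\A^1$-fibration.

\begin{lem}\label{lem:generic}
For any family there is a dense open set $T^\circ\subset T$ whose closed points $t$ have the following properties.
\begin{enumerate}
\item[(1)] If $Y_t$ has an $\A^1$-fibration of affine type, then so does $(Y_\eta)_\bK$.
\item[(2)] If $Y_\eta$ is smooth and $Y_t$ has an $\A^1$-fibration, then $\lkd(Y_\eta)=-\infty$ and
$\rho(Y_\eta)=\rho(Y_t)$.
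\end{enumerate}
For a log deformation one can take $T^\circ=T$.
\end{lem}

\begin{proof}
A completion $(V,D)$ of $Y_\eta$ spreads out over a dense open set $T^\circ$ to a flat family of completions $(V_t,D_t)$
whose boundary strata are smooth over $T^\circ$. We take this family smooth if $Y_\eta$ is smooth. The weighted graph of
$D_t$ is that of $D$, so (1) follows from Lemma \ref{lem:graph}.

In (2) we have $h^0(m(K_{V_t}+D_t))=0$ for all $m>0$. By semicontinuity the same holds on $V$. Both $V_t$ and $V_\bK$ are
then birationally ruled, so their Picard numbers equal their common second Betti number. The rank of the span of the
boundary components is the rank of their intersection matrix, which is also the same for both.
\end{proof}

\section{Base changes for $\A^1$-fibrations of affine type}

We recall a theorem due to Gizatullin \cite{Gi} for smooth surfaces and to Dubouloz \cite{Du1} for normal ones; see also
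\cite[Theorem 5.2]{Du2}. A completion is \emph{minimal} if no $(-1)$-curve in the boundary can be contracted so as to give
another completion.

\begin{thm}\label{thm:giz}
Let $X$ be a normal affine surface over $\bK$. If the boundary of some completion is a chain of rational curves, then $X$
has an $\A^1$-fibration of affine type. If $X$ has two such fibrations with different general fibers, then the boundary of
every minimal completion is a chain of rational curves.
\end{thm}

A minimal completion need not be defined over $K$. Nevertheless a chain can be found over $K$.

\begin{lem}\label{lem:chain}
Let $X$ be a normal affine surface over $K$ such that $X_\bK$ has two $\A^1$-fibrations of affine type with different
general fibers. Then every completion of $X$ can be contracted over $K$ to one whose boundary is a chain of rational curves.
\end{lem}

\begin{proof}
By Theorem \ref{thm:giz}, the boundary $D$ is a tree of rational curves. Call a component \emph{superfluous} if it is a
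$(-1)$-curve meeting at most two other components. We contract $G$-orbits of pairwise disjoint superfluous components as
long as possible. If no superfluous component remains, then Theorem \ref{thm:giz} shows that $D$ is a chain.

Otherwise each superfluous component $E$ meets a conjugate $E'$. The group $G$ fixes the center of the dual tree, which is
a vertex or the midpoint of an edge. Two adjacent vertices at the same distance from the center are the ends of the central
edge. Hence $E$ and $E'$ are the only superfluous components. If $D=E+E'$ we are done. If not, let $A$ and $A'$ be their
other neighbors, and contract $E$ over $\bK$. Then $E'$ becomes a curve of self-intersection zero between $A$ and $A'$.
Elementary transformations at its two nodes add $(j,-j)$ to $(A^2,A'^2)$, for any integer $j$, and change nothing else in
the graph. Choose $j$ so that neither number becomes $-1$. The resulting completion of $X_\bK$ is minimal, so its boundary
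is a chain. Hence $D$ is a chain.
\end{proof}

We call a completion $(V,D)$ \emph{twisted} if it is of one of the following two types.
\begin{enumerate}
\item[(I)] $D$ is a smooth curve of genus zero without rational points.
\item[(II)] $D=Q+C+Q'$ is a chain of rational curves, where $C$ is the middle component and $Q,Q'$ are nonempty admissible
chains interchanged by $G$.
\end{enumerate}

\begin{thm}\label{thm:affine}
Let $X$ be a normal affine surface over $K$ such that $X_\bK$ has an $\A^1$-fibration of affine type. Then $X$ has no
$\A^1$-fibration of affine type if and only if it has a twisted completion. In that case $X_L$ has one for some quadratic
extension $L/K$.
\end{thm}

\begin{proof}
Suppose that $X$ has none. Then the given fibration is not stable, and Lemma \ref{lem:chain} gives a completion whose
boundary $D$ is a chain of rational curves. If $D$ is irreducible, it is of type (I) by Lemma \ref{lem:graph}, (2).
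If $D$ is reducible, then some element of $G$ reverses it. For otherwise each component would be stable and would contain
a rational node, and the same lemma would apply.

Blowing up the middle node if there is one, we may write $D=Q+C+Q'$ with $Q$ and $Q'$ interchanged by $G$. We contract pairs
of conjugate $(-1)$-curves in $Q$ and $Q'$ as long as possible. If $Q$ becomes empty, we are in the irreducible case.
Suppose that $Q$ contains a curve $F$ with $F^2\ge0$. Its conjugate $F'\subset Q'$ is disjoint from it. By the Hodge index
theorem $F^2=0$, and $F,F'$ are fibers of one $\BP^1$-fibration, which is therefore stable. Any other component of $D$
meeting $F$ also meets $F'$, so $D=F+C+F'$. This gives an $\A^1$-fibration of affine type on $X$, a contradiction. Thus
the completion is of type (II).

Conversely, let $(V,D)$ be twisted, and suppose that $X$ has an $\A^1$-fibration $p$ of affine type. If $p$ extends to a
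morphism on $V$, then the section at infinity is the unique stable component of $D$. The rest of $D$ is empty or negative
definite, so $D$ contains no full fiber, which is absurd. Hence $p$ has a base point $P\in D$. It is unique, since a general
fiber has one place at infinity, and so it is rational. The type is thus (II), and $P\in C\setminus(Q\cup Q')$.

Eliminate the base point by the shortest sequence of blowing-ups. The last exceptional curve is the section at infinity,
and the other exceptional curves have self-intersection $\le-2$. A fiber contained in the boundary cannot consist of
exceptional curves only. It therefore contains the proper transform of $D$, which is connected and vertical. Its only
possible $(-1)$-curve is $C$. But $C$ meets $Q$, $Q'$ and an exceptional curve. So either $C$ meets three other components
of the fiber, or it meets two of them and the section, and then has multiplicity one. Both cases contradict (d).

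Finally, let $L$ be the residue field of a point of degree two on $D$ in type (I), and the field of definition of $Q$ in
type (II). Then Lemma \ref{lem:graph}, (2) applies to $X_L$.
\end{proof}

\begin{thm}\label{thm:affinefamily}
Let $f:Y\to T$ be a family such that $Y_t$ has an $\A^1$-fibration of affine type for a Zariski dense set of closed
points $t$.
\begin{enumerate}
\item[(1)] There is a finite flat morphism $T'\to T$ of degree at most two, with $T'$ integral, such that $Y\times_TT'$ has
a nontrivial $G_a$-action over $T'$. In particular $d(f)\le2$. One can take $T'=T$ if and only if $Y_\eta$ has no twisted
completion.
\item[(2)] If $f$ is a log deformation over a curve, then the hypothesis is needed for one fiber only, and $T'$ can be
chosen \'etale over the whole of $T$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $T=\Spec R$. By Lemma \ref{lem:generic} and Theorem \ref{thm:affine}, the ring $\SO(Y)\otimes_RL$ has a nonzero
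locally nilpotent $L$-derivation. Here $L=K$ if there is no twisted completion, and $L=K(\sqrt a)$ with $a\in R$ otherwise.
Put $R'=R$ or $R'=R[\sqrt a]$ accordingly. After multiplication by a suitable nonzero element of $R$, the derivation
preserves the finitely generated algebra $\SO(Y)\otimes_RR'$. This gives the action. Conversely, a nontrivial action over
$T$ induces one on $Y_\eta$.

(2) The first assertion follows from Lemma \ref{lem:generic}. Type (I) does not occur, by Tsen's theorem. We obtained the
completion of type (II) from the generic fiber $(V,D)$ of $\ol Y$ by contractions and at most one blowing-up of a node.
Hence an element of $G$ which preserves each component of $D$ fixes $L$. Since $G$ acts on these components through
$\pi_1(T)$, the normalization $T'$ of $T$ in $L$ is \'etale over $T$. The argument in (1) applies to this $T'$.
\end{proof}

\section{Minimal models of surfaces without $\A^1$-fibrations}

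In this section all affine surfaces are smooth. A \emph{conic bundle} is a $\BP^1$-fibration $S\to\BP^1_K$ on a smooth
projective surface each of whose singular fibers consists of two $(-1)$-curves. We need the following theorem of Iskovskikh;
see \cite[\S4]{Is} and \cite[\S3]{MT}.

\begin{thm}\label{thm:isk}
Let $S$ be a smooth projective geometrically rational surface over $K$.
\begin{enumerate}
\item[(1)] $S$ is rational if and only if it has a rational point and a birational $K$-morphism onto a smooth surface $S'$
with $K_{S'}^2\ge5$.
\item[(2)] If $S$ is a conic bundle with at least four singular fibers whose two components are conjugate, then $S$ is not
rational.
\end{enumerate}
\end{thm}

If such a surface $S$ is birational to $B\times\BP^1$, then $B$ is a conic. So a ruled $S$ with a rational point is
rational, by the Lang-Nishimura lemma. Moreover, the surfaces in (2) are not even ruled. Indeed, they would become rational
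over $K(B)$, whereas the hypothesis of (2) persists because $K$ is algebraically closed in $K(B)$.

\begin{lem}\label{lem:cone}
Let $(V,D)$ be a completion of a smooth rational affine surface $X$ over $\bK$ whose canonical class is torsion. Suppose
that $D=C+Q_1+\cdots+Q_r$ with $r\in\{2,3\}$, where $C\cong\BP^1$ and the $Q_i$ are disjoint nonempty admissible chains,
each attached to $C$ by an end. Let $m_i/q_i$ be the continued fraction of $Q_i$ read from $C$, and assume that
$\sum(1-1/m_i)<2$.
\begin{enumerate}
\item[(1)] If $r=3$, then $C^2=-1$ and each $Q_i$ is irreducible.
\item[(2)] If $r=2$ and $m_1/q_1=m_2/q_2$, then $C^2\in\{-1,0\}$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $\bK=\C$. Put $c=C^2$ and $p_i=C\cap Q_i$. Let $\pi:V\to V'$ be the contraction of the $Q_i$ and let
$C'=\pi(C)$. Then $C'$ is ample. Near $\pi(Q_i)$, the pair $(V',C')$ is the quotient of $(\C^2,\{y=0\})$ by the action
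$\frac1{m_i}(1,q_i)$. Consider the $\Q$-divisor
\[
\Delta=(\pi^*C')|_C=C|_C+\sum\frac{q_i}{m_i}p_i .
\]
Since $\deg\Delta>0$ and $\sum q_i/m_i\le\sum(1-1/m_i)<2$, we have $c\ge-1$. As $K_X$ is torsion,
$K_{V'}+C'\equiv-\lambda C'$ for some $\lambda\in\Q$. We have $\lambda>0$, because
$(K_{V'}+C')\cdot C'=-2+\sum(1-1/m_i)<0$.

We now degenerate $X$ to a cone. The ring $R=\bigoplus_{n\ge0}H^0(V',nC')$ is finitely generated and normal. Let
$s\in R_1$ be the section defining $C'$. There are exact sequences
\[
0\to\SO_{V'}((n-1)C')\to\SO_{V'}(nC')\to\SO_C(\lfloor n\Delta\rfloor)\to0,
\]
compatible with multiplication. To check this at $p_i$, drop the index $i$. The quotient sheaf is spanned by the invariant
monomials
\[
x^ay^{-n}=(yx^{-q})^{-n}(x^m)^{(a-qn)/m},\qquad a\ge0,\quad a\equiv qn\pmod m .
\]
Here $yx^{-q}$ is a local equation of $C$ on $V$, the function $x^m$ is a local coordinate on $C$, and its exponent runs
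over the integers $\ge-\lfloor qn/m\rfloor$, as required.

The divisor $(n-1)C'-K_{V'}\equiv(n+\lambda)C'$ is ample, so $H^1(V',(n-1)C')=0$ for $n\ge0$ by Kawamata-Viehweg vanishing.
Therefore
\[
R/sR=\bigoplus_{n\ge0}H^0(C,\lfloor n\Delta\rfloor).
\]
Write $\Delta=\lceil\Delta\rceil-\sum\frac{m_i-q_i}{m_i}p_i$, where $\deg\lceil\Delta\rceil=c+r$. By Pinkham's description
of graded singularities \cite[Theorem 5.1]{P1}, $Z=\Spec R/sR$ is a normal surface whose vertex has a star-shaped resolution
with central weight $-(c+r)$ and with arms $m_i/(m_i-q_i)$. If $r=2$ and $c=-1$ there is nothing to prove. In all other
cases this resolution is minimal, and the vertex is a quotient singularity because $\sum(1-1/m_i)<2$.

We have $R[1/s]=\SO(X)[s^{\pm1}]$. Thus $s:\Spec R\to\A^1$ is a smoothing of $Z$. Since $s$ is a prime element, the class
group of $R$ is $\Pic X$, and the canonical class of $R$ corresponds to $K_X$. So the smoothing is $\Q$-Gorenstein.
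By \cite[Proposition 3.10]{KSB}, a quotient singularity with a $\Q$-Gorenstein smoothing is either a rational double point
or cyclic of type $\frac1{dn^2}(1,dna-1)$ with $\gcd(a,n)=1$.

If $r=3$, the singularity is not cyclic, so all weights equal $-2$. This means that $c=-1$ and $q_i=1$, which is (1).
In (2) the resolution is a symmetric chain of length at least three. Symmetry means that $(dna-1)^2\equiv1\pmod{dn^2}$,
that is, $n\le2$. The chain is then $[2,\ldots,2]$ or $[3,2,\ldots,2,3]$. Its middle entry is $c+2$, so $c=0$.
\end{proof}

We say that a completion is \emph{of type $\tD_n$ $(n\ge4)$, $\tE_6$, $\tE_7$ or $\tE_8$} if $D=C+A_1+A_2+A_3$, where $C$
is a $(-1)$-curve and the $A_i$ are disjoint smooth rational curves meeting $C$ once, with $A_i^2=-m_i$ and
\[
(m_1,m_2,m_3)=(2,2,n-2),\quad(2,3,3),\quad(2,3,4),\quad(2,3,5)
\]
respectively. The subscript is always $n=m_1+m_2+m_3-2$. For a geometrically rational surface we consider the condition
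\begin{itemize}
\item[$(*)$] every stable class in $\Pic(V_\bK)\otimes\Q$ is a linear combination of the components of $D$.
\end{itemize}
It says that $G$ has no nonzero invariants in $\Pic((V\setminus D)_\bK)\otimes\Q$. Hence it does not depend on the
completion, and it implies that the canonical class of $(V\setminus D)_\bK$ is torsion.

\begin{lem}\label{lem:mmp}
Let $X$ be a smooth affine surface over $K$ with $\lkd(X)=-\infty$ which has no $\A^1$-fibration. Then $X$ is geometrically
rational, and some affine open subset $X_0\subset X$ has a completion which satisfies $(*)$ and is either twisted or of one
of the types $\tD_n$, $\tE_n$.
\end{lem}

\begin{proof}
The first assertion follows from (a) and (b). Take a completion $(V,D)$ of $X$ and run the $(K_V+D)$-minimal model program
over $K$; see \cite[Example 2.18 and Theorem 3.47]{KM} or \cite{Ta}. By abundance it cannot end with a nef log canonical
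divisor. So we get a birational morphism $\pi:V\to V'$ such that $(V',D')$, with $D'=\pi_*D$, is a geometrically dlt pair
and a Mori fiber space over $K$.

At each step the boundary is connected and supports an effective ample divisor. Hence it meets every contracted curve and
is not contracted entirely. It follows that $\pi$ maps $D$ and all exceptional curves into $D'$. Thus
$X_0=V'\setminus D'$ is an affine open subset of $X$, and it has no $\A^1$-fibration.

If the base of the Mori fiber space were a curve, then a general fiber $F$ would satisfy $0<D'\cdot F<-K_{V'}\cdot F=2$,
and $X_0$ would have an $\A^1$-fibration. So the stable classes on $V'_\bK$ have rank one and $-(K_{V'}+D')$ is ample.
In particular $(*)$ holds for $X_0$.

By the classification of dlt surface pairs \cite[Theorem 4.15]{KM}, the components of $D'$ are smooth and cross
transversally at smooth points of $V'$. A singular point $p\in D'$ of $V'$ is resolved by an admissible chain, of
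determinant $m_p$ say, which is attached to $D'$ by an end. For a component $C$ of $D'$ meeting the others in $\nu$ points,
adjunction gives
\[
2g(C)-2+\nu+\sum_{p\in C}(1-1/m_p)<0 .
\]
Hence the minimal resolution of $V'$ is a completion of $X_0$ whose boundary is either a chain of rational curves, or a tree
as in Lemma \ref{lem:cone} with $r=3$. In the first case $X_0$ has a twisted completion, by Theorems \ref{thm:giz} and
\ref{thm:affine}. In the second case Lemma \ref{lem:cone}, (1) and the inequality $\sum1/m_i>1$ show that the type is
$\tD_n$ or $\tE_n$.
\end{proof}

In the next three lemmas, $(V,D)$ is a completion of a smooth geometrically rational affine surface $X_0$ and
satisfies $(*)$.

\begin{lem}\label{lem:conj}
Suppose that $V$ has a stable $\BP^1$-fibration for which the horizontal components of $D$ form one $G$-orbit. If a
singular fiber consists of two curves $E,E'$ not contained in $D$, then they are conjugate.
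\end{lem}

\begin{proof}
Otherwise the sum $Z$ of the conjugates of $E$ satisfies $Z\cdot E=-1$. By $(*)$ and averaging, $Z$ is numerically
equivalent to a stable $\Q$-divisor $Z'$ supported on $D$. The horizontal components have a common coefficient in $Z'$,
and it is zero because $Z$ is vertical. Hence $Z'\cdot E=0$, a contradiction.
\end{proof}

\begin{lem}\label{lem:twisted}
If $(V,D)$ is of type {\rm(I)} and $V$ is ruled, then $V$ is rational. If $(V,D)$ is of type {\rm(II)}, then $V$ is not ruled.
\end{lem}

\begin{proof}
In type (I), the group $\Pic(V_\bK)^G$ is generated by an ample class $H$. Write $D=dH$ and $-K_V=eH$. Adjunction gives
$d(e-d)H^2=2$, so $d$ and $e$ are coprime, and $H$ comes from $\Pic V$. The exact sequence
\[
\Pic V\to\Pic(V_\bK)^G\to\Br K\to\Br K(V)
\]
shows that the last map is injective. If $V$ is birational to $B\times\BP^1$, then the class of the conic $B$ lies in its
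kernel. So $B\cong\BP^1_K$.

Now let $D=Q+C+Q'$ be of type (II). By Lemma \ref{lem:cone}, (2), we have $C^2\in\{-1,0\}$. If $C^2=0$, put $F_\infty=C$.
If $C^2=-1$, then the two neighbors $M,M'$ of $C$ are $(-2)$-curves, since otherwise contracting $C$ would make $D$
admissible and hence negative definite. In this case put $F_\infty=M+2C+M'$. In both cases $F_\infty$ is a stable fiber of a
$\BP^1$-fibration $V\to\BP^1_K$. Its support is not all of $D$, because $D$ supports an ample divisor. The next components
$A\subset Q$ and $A'\subset Q'$ are disjoint conjugate sections with $A^2=A'^2=-b\le-2$. The remaining parts
$R=R_1+\cdots+R_l$ of $Q$ and $R'$ of $Q'$ are vertical and possibly empty. We number the $R_j$ starting from $A$.

By $(*)$, $-K_V$ is numerically equivalent to a stable $\Q$-divisor supported on $D$. Intersecting with a fiber shows that
$A$ and $A'$ have coefficient $1$. Let $1-u_j$ be the coefficient of $R_j$, and put $u_0=0$ and $u_{l+1}=1$. Adjunction on
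$R_j$ reads
\[
-(R_j^2)\,u_j=u_{j-1}+u_{j+1}.
\]
Since $R_j^2\le-2$, the sequence $u_j$ is strictly increasing. So the coefficients of $R$ and $R'$ lie strictly between
$0$ and $1$.

Let $E\not\subset D$ be a component of a singular fiber. It meets $D$ but not $F_\infty$, so $-K_V\cdot E>0$. Thus $E$ is a
$(-1)$-curve and $-K_V\cdot E=1$. Since the fiber is a tree, there are two possibilities. Either $E$ meets exactly one of
$A,A'$ and no other component of $D$, or it meets $R$ once and $R'$ once and misses $A+A'$. In particular, a singular fiber
containing no component of $D$ consists of two $(-1)$-curves, one meeting $A$ and the other meeting $A'$. They are conjugate
by Lemma \ref{lem:conj}.

Suppose that $R$ is nonempty, and let $F_0$ be the fiber containing it. The components of $F_0$ outside $D$ are
$(-1)$-curves. By (d) there is at least one, and they are pairwise disjoint. Each of them therefore meets $R+R'$, and so
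joins $R$ to $R'$. As $F_0$ is a tree, there is exactly one such curve $E$. It is stable, so it meets two conjugate
components $R_j,R'_j$. After contracting $E$, the fiber still contains a $(-1)$-curve. Hence $R_j$ and $R'_j$ both become
$(-1)$-curves, and they make up the fiber.

Contract $E$ if $R$ is nonempty, and contract $C$ if $C^2=-1$. We obtain a conic bundle in which the two components of every
singular fiber are conjugate, one meeting $A$ and the other $A'$. The sections $A,A'$ are still disjoint with
self-intersection $-b$. Let $s$ be the number of singular fibers. Contracting over $\bK$ the components which meet $A'$, we
get a Hirzebruch surface with disjoint sections of self-intersections $-b$ and $s-b$. Thus $s=2b\ge4$, and $V$ is not ruled.
\end{proof}

\begin{lem}\label{lem:DE}
If $(V,D)$ is of type $\tD_n$ or $\tE_n$, then $\rho(X_0)=n$, the curve $D$ has a rational point, and $V$ is not ruled.
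Moreover $V$ contracts over $K$ onto a surface $S$ which is
\begin{enumerate}
\item[(1)] a smooth cubic surface with a stable triple of coplanar lines, for $\tD_4$;
\item[(2)] a conic bundle with $n+1$ singular fibers, one of them stable, for $\tD_n$ with $n\ge5$;
\item[(3)] a del Pezzo surface of degree $2$ with a stable pair of $(-1)$-curves, for $\tE_6$;
\item[(4)] a del Pezzo surface of degree $2$ for $\tE_7$, and of degree $1$ for $\tE_8$.
\end{enumerate}
\end{lem}

\begin{proof}
The class $K_V+2C+\sum A_i$ is orthogonal to all components of $D$, and it lies in their span by $(*)$. So it is zero.
Contract $C$ to get a surface $V_1$. The image of $C$ is a rational point, so $C\cong\BP^1_K$. On $V_1$ the curves $A_i$
pass through this point with distinct tangents, and
\[
A_i^2=1-m_i,\qquad -K_{V_1}=A_1+A_2+A_3,\qquad K_{V_1}^2=7-n .
\]
Their intersection matrix is nondegenerate, so $\rho(X_0)=10-(7-n)-3=n$.

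For $\tD_n$ put $S=V_1$. For $\tE_6$ contract $A_1$; then $A_2$ and $A_3$ become $(-1)$-curves with $A_2\cdot A_3=2$.
For $\tE_7$ and $\tE_8$ contract $A_1$ and then $A_2$; then $A_3^2$ becomes $2$ and $1$ respectively. In all cases the
reduced curve $S\setminus X_0$ is anticanonical, and its components span a space containing all stable classes. Except for
$\tD_n$ with $n\ge5$, this curve is ample by Nakai's criterion. This gives (1), (3) and (4).

Suppose that the type is $\tD_n$ and that $A_3$ is stable. For $n\ge5$ the latter is automatic. For $n=4$ it can be
arranged unless $G$ permutes the $A_i$ transitively. Then $A_1+A_2$ is a stable fiber of a $\BP^1$-fibration. Every
component of another fiber meets $A_3$, so it has positive anticanonical degree. Thus $S$ is a conic bundle with
$8-K_S^2=n+1$ singular fibers. By Lemma \ref{lem:conj}, at least $n\ge4$ of them have conjugate components. So $S$ is
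not ruled.

If the type is $\tE_6$ and $A_2$ is stable, we contract $A_2$ as well. Then in every remaining case we have a del Pezzo
surface of degree at most $3$ whose stable classes have rank one. It admits no contraction over $K$, so it is not rational
by Theorem \ref{thm:isk}, (1). Since it has a rational point, it is not ruled.
\end{proof}

\section{Base changes for $\A^1$-fibrations of arbitrary type}

A smooth affine surface $X$ has a \emph{rational point at infinity} if $D(K)\ne\emptyset$ for a completion $(V,D)$.
Equivalently, $K(X)/K$ has a valuation with residue field $K$ which has no center on $X$. Hence this property does not
depend on the completion, and it passes to affine open subsets of $X$.

\begin{thm}\label{thm:criterion}
A smooth affine surface $X$ over a field $K$ of characteristic zero has an $\A^1$-fibration if and only if it satisfies the
following three conditions.
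\begin{enumerate}
\item[(1)] $\lkd(X)=-\infty$.
\item[(2)] $X$ is ruled over $K$.
\item[(3)] If $X$ is rational over $K$, then it has a rational point at infinity.
\end{enumerate}
Condition {\rm(3)} can be omitted if every conic over $K$ has a rational point.
\end{thm}

\begin{proof}
Let $X\to B$ be an $\A^1$-fibration. Then (1) and (2) are clear. If $X$ is rational, so is $B$. The fiber over a general
rational point of $B$ is a closed curve isomorphic to $\A^1_K$, and its point at infinity is rational.

Conversely, assume (1) and (2), and suppose that $X$ has no $\A^1$-fibration. Take $X_0\subset X$ as in Lemma \ref{lem:mmp}.
By Lemmas \ref{lem:twisted} and \ref{lem:DE}, its completion is of type (I) and $X$ is rational. So there is a conic over
$K$ without rational points. Moreover $X_0$ has no rational point at infinity, hence neither has $X$, and (3) fails.
\end{proof}

For example, a smooth $\R$-rational affine surface with $\lkd=-\infty$ has a real $\A^1$-fibration if and only if its real
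locus is not compact.

\begin{thm}\label{thm:bound}
Let $X$ be a smooth affine surface over $K$ with $\lkd(X)=-\infty$. Then $d(X)\le N(\rho(X))$, where $N$ is given by
\eqref{eq:N}.
\end{thm}

\begin{proof}
We may assume that $d(X)>1$ and take $X_0$ as in Lemma \ref{lem:mmp}. Then $d(X)\le d(X_0)$ and $\rho(X_0)\le\rho(X)$.
Since $N$ is nondecreasing, it suffices to treat $X_0$. If its completion is twisted, then $d(X_0)\le2$ by
Theorem \ref{thm:affine}.

Otherwise let $S$ be as in Lemma \ref{lem:DE}. Since $X_0$ has a rational point at infinity, Theorems \ref{thm:isk} and
\ref{thm:criterion} show that $(X_0)_L$ has an $\A^1$-fibration as soon as $S_L$ contracts onto a surface $S'$ with
$K_{S'}^2\ge5$. So $d(X_0)$ is at most the cardinality of any nonempty stable set of such contractions of $S_\bK$.

For $\tD_n$ with $n\ge5$, we contract one component in each of the $n$ singular fibers other than the given stable one.
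There are $2^n$ choices, and each gives $K_{S'}^2=7$.

A del Pezzo surface of degree $9-n$ with $n=6,7,8$ has exactly $|W(\tE_n)|/n!$ sets of $n$ disjoint $(-1)$-curves, and each
contracts to $\BP^2$. These numbers are $72$, $576$ and $17280$. This settles $\tE_7$ and $\tE_8$. For $\tE_6$ we first
contract one curve of the stable pair, which gives a cubic surface. This yields at most $2\cdot72=144$ contractions.

For $\tD_4$, the $72$ contractions of the cubic surface onto $\BP^2$ are given by the classes $-K_S-\alpha$, where $\alpha$
runs over the roots of $K_S^\perp$. The roots orthogonal to three coplanar lines form a root system of type $\tD_4$.
They give a stable set of $24$ contractions.

In every case the number obtained is at most $N(n)=N(\rho(X_0))$.
\end{proof}

We can now state the result for families.

\begin{thm}\label{thm:family}
Let $f:Y\to T$ be a family with smooth general fibers, of Picard number $\rho$. Assume that $Y_t$ has an $\A^1$-fibration,
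of either type, for a Zariski dense set of closed points $t$.
\begin{enumerate}
\item[(1)] We have $d(f)\le N(\rho)$.
\item[(2)] The morphism $f$ is factored by an $\A^1$-fibration if and only if $Y_\eta$ satisfies the conditions {\rm(2)} and
{\rm(3)} of Theorem \ref{thm:criterion}. If $T$ is a curve, this holds if and only if $Y_\eta$ is ruled over $k(T)$.
\item[(3)] If $f$ is a log deformation over a curve, then the degree $d(f)$ is attained by a finite \'etale covering of the
whole of $T$.
\end{enumerate}
\end{thm}

\begin{proof}
The assertions (1) and (2) follow from Lemma \ref{lem:generic}, Theorems \ref{thm:criterion} and \ref{thm:bound}, and
Tsen's theorem.

In (3) we may assume that the generic fiber $V$ of $\ol Y\to T$ is geometrically rational. The group $G$ acts on
$\Pic(V_\bK)$ through ${\rm Gal}(K_1/K)$ for a finite Galois extension $K_1$ which is unramified over $T$. Suppose that
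$(Y_\eta)_L$ has an $\A^1$-fibration. Then $V_L$ is rational, so it contracts onto a surface $S'$ with $K_{S'}^2\ge5$.
The contracted curves are determined by their classes, so this contraction is defined over $L_1=L\cap K_1$. As $V$ has a
rational point \cite{GHS}, it is rational over $L_1$. By Theorem \ref{thm:criterion}, $(Y_\eta)_{L_1}$ has an
$\A^1$-fibration. Hence an extension $L$ of least degree is contained in $K_1$.
\end{proof}

\section{Optimality of the bounds}

In this section $K=k(t)$. Over $K$ and its finite extensions, a geometrically rational surface is ruled if and only if it
is rational. A smooth affine surface $X$ over $K$ with $\lkd(X)=-\infty$ spreads out to a family over an open subset of
$\A^1$, with smooth total space, whose fibers have $\A^1$-fibrations and Picard number $\rho(X)$.

\begin{example}\label{ex:two}
Let $X$ be the surface
\[
x^2-ty^2=(z^2-1)(z^2-4).
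\]
Over $K(\sqrt t)$, the function $x+\sqrt t\,y$ is an $\A^1$-fibration of affine type. The projection to the $z$-line
completes to a conic bundle with four singular fibers whose components are conjugate. So $X$ is not ruled, and $d(X)=2$.
Thus the double covering in Theorem \ref{thm:affinefamily} is needed even for a smooth affine threefold over a curve.

Let $X_1$ be the quotient of $X$ by the free involution $(x,y,z)\mapsto(-x,-y,-z)$. The group $\Pic(X_\bK)$ is generated by
the four lines in $x+\sqrt t\,y=0$, with the single relation that their sum is zero. The involution interchanges them in
pairs, so $\rho(X_1)=1$. The functions $u=xz$, $v=yz$ and $w=z^2$ make $X_1$ birational to $u^2-tv^2=w(w-1)(w-4)$.
This conic bundle has conjugate components over $w=0,1,4,\infty$. Hence $d(X_1)=2$.
\end{example}

The next lemma raises the Picard number without changing $d$. It uses a half-point attachment in the sense of \cite{Fu}.

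\begin{lem}\label{lem:attach}
Let $X$ be a smooth geometrically rational affine surface over $K=k(t)$ with $\lkd(X)=-\infty$ and
$\SO(X_\bK)^*=\bK^*$. Then $X$ is an open subset of a surface $X^+$ with the same properties such that
$\rho(X^+)=\rho(X)+1$ and $d(X^+)=d(X)$.
\end{lem}

\begin{proof}
The boundary $D$ of a completion is a tree of rational curves. Its center is a stable component or a stable node, so $D$
has a rational point $P$. Let $H$ be an effective ample divisor with support $D$, and let $a$ be its multiplicity at $P$.
We make $n\ge2$ blowing-ups, with exceptional curves $E_1,\ldots,E_n$. The first center is $P$, and each later center is a
rational point of the last exceptional curve lying on no other boundary component. Let $H^*$ be the total transform of $H$.
The effective $\Q$-divisor
\[
H_n=H^*-\frac an\sum_{i=1}^niE_i
\]
has connected support, which consists of all boundary components but $E_n$. Its self-intersection is $H^2-a^2/n$, which is
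positive for large $n$. By the Hodge index theorem, only finitely many complete curves are disjoint from $H_n$. They all
meet $E_n$, since $X$ is affine.

Blow up one more rational point of $E_n$, away from these curves and from $H_n$. Let $D^+$ be the union of all boundary
components except the new one. It is connected, supports a divisor of positive self-intersection, and meets every complete
curve. Hence its complement $X^+$ is affine \cite{Go,Fu}. The condition on the units says that the components of $D$ are
linearly independent in the Picard group. So are those of $D^+$, and $\rho(X^+)=\rho(X)+1$. Finally $\lkd(X^+)=-\infty$,
and $d(X^+)=d(X)$ by Theorem \ref{thm:criterion}.
\end{proof}

\begin{thm}\label{thm:sharp}
For every $\rho\ge0$ there is a family of smooth affine surfaces of Picard number $\rho$ with $\A^1$-fibrations such that
$d(f)=N(\rho)$. If $\rho\ge1$, the base can be taken to be an open subset of $\A^1$.
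\end{thm}

\begin{proof}
For $\rho=0$ we take the example of \cite{DK2}, namely the complement in $\BP^2$ of the conic $x^2+sy^2+tz^2=0$ over
$k(s,t)$. It is rational and has no rational point at infinity. The cases $\rho=1,2,3$ follow from Example \ref{ex:two} and
Lemma \ref{lem:attach}. The same lemma will deduce the cases $9\le\rho\le14$ from the surface of type $\tE_8$ below.

For the other values we use surfaces $X:z^2=g(x,y)$, where $g$ is the sum of a leading form $g_0$ and of terms of lower
weight.
\[
\begin{array}{c|c|c}
\text{type} & g_0 & \text{weights of }x,y,z\\ \hline
\tD_4 & \text{a general cubic form} & 2,\ 2,\ 3\\
\tD_n\ (n\ge5) & xy^2+ax^{n-1} & 2,\ n-2,\ n-1\\
\tE_6 & x^3+ay^4 & 4,\ 3,\ 6\\
\tE_7 & x^3+xy^3 & 6,\ 4,\ 9\\
\tE_8 & x^3+y^5 & 10,\ 6,\ 15
\end{array}
\]
Here $a\ne0$. If $X$ is smooth, then its closure in the weighted projective space, with a fourth variable of weight one, is
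quasi-smooth. By adjunction, the sum of its canonical divisor and its curve at infinity is $\SO(-1)$. Hence
$\lkd(X)=-\infty$.

In each case we first compute a Galois group $\Gamma$ over the affine space of the free coefficients of $g$. We then
restrict to a general line in this space, which does not change $\Gamma$ by Bertini's theorem. This gives $X$ over $K$.
Let $L/K$ be a finite extension such that $X_L$ has an $\A^1$-fibration, so that $X_L$ is rational. Let
$\Gamma_L\subset\Gamma$ be the image of ${\rm Gal}(\bK/L)$. Since $[L:K]\ge[\Gamma:\Gamma_L]$, it suffices to bound this
index from below.

\smallskip
\emph{Type $\tD_n$ with $n\ge5$.} Take $g=xy^2+2y+P(x)$, where $P$ is a general polynomial of degree $n-1$. The surface $X$
is the complement of the irreducible $2$-section $w=0$ in the family of conics
\[
z^2=xy^2+2yw+P(x)w^2
\]
over the affine $x$-line. The singular fibers lie over the $n$ simple roots $\xi$ of $xP(x)-1$, and their components are
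$z=\pm\sqrt\xi\,(y+w/\xi)$. Thus $X$ is smooth and $\rho(X)=n$. For generic $P$ the $n$ elements $\sqrt\xi$ are
algebraically independent. So the Galois group $\Gamma$ of the $2n$ components is the full group of signed permutations.

By Theorem \ref{thm:isk}, (2), the number $j$ of these fibers whose components are conjugate over $L$ is at most $3$.
The group $\Gamma_L$ preserves a choice of one component in each of the other $n-j$ fibers. The $\Gamma$-orbit of this
choice has $\binom nj2^{n-j}$ elements. Since $\binom nj\ge2^j$ for $j\le3$ and $n\ge5$, we get $d(X)\ge2^n$. This settles
$\rho=5$ and $\rho\ge15$.

\smallskip
\emph{The groups for the other four types.} We include all monomials in $x,y$ of lower weight, with general coefficients.
The cubic form and the coefficient $a$ also vary. Then $X=S\setminus\{w=0\}$ for a del Pezzo surface $S$, given as follows.
\[
\begin{array}{c|c|c|c}
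\text{type} & S & \text{degrees of }x,y,z,w & K_S^2\\ \hline
\tD_4 & wz^2=w^3g(x/w,y/w) & 1,1,1,1 & 3\\
\tE_6,\ \tE_7 & z^2=w^4g(x/w,y/w) & 1,1,2,1 & 2\\
\tE_8 & z^2=w^6g(x/w^2,y/w) & 2,1,3,1 & 1
\end{array}
\]
The Jacobian criterion shows that $S$ is smooth along the anticanonical curve $w=0$. This curve consists of three coplanar
lines for $\tD_4$, and of the two $(-1)$-curves $z=\pm\sqrt a\,y^2$ for $\tE_6$. It is irreducible for $\tE_7$ and $\tE_8$.
So $\rho(X)=4,6,7,8$ respectively, and the units of $X_\bK$ are constant.

Let $\Gamma$ be the image of the Galois group in the automorphism group of $\Pic(S_\bK)$. The families over the coefficient
spaces are defined over $\Q$, so $\Gamma$ can be computed over $\C$ as a monodromy group. If we fix $g_0$, the family still
contains the semi-universal deformation of the rational double point $z^2=g_0$. The monodromy group of the latter is the
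Weyl group $W$, acting on the homology $H_2$ of the affine fiber, which is the root lattice \cite[Chapter 3]{AGV}. This
lattice is definite, so it embeds in the homology of the projective fiber. These monodromies preserve each component at
infinity. Varying $g_0$ realizes all permutations of the components at infinity. Therefore $|\Gamma|$ is at least
\[
6\,|W(\tD_4)|=1152,\qquad 2\,|W(\tE_6)|=144\cdot6!
\]
for $\tD_4$ and $\tE_6$, and at least
\[
|W(\tE_7)|=576\cdot7!,\qquad |W(\tE_8)|=17280\cdot8!
\]
for $\tE_7$ and $\tE_8$.

\smallskip
\emph{Types $\tE_7$ and $\tE_8$.} Let a del Pezzo surface of degree $e\le3$ be rational over $L$. By
Theorem \ref{thm:isk}, (1), the Galois image $\Gamma_L$ preserves a set $\Sigma$ of $j$ disjoint $(-1)$-curves with
$e+j\ge5$. Thus $\Gamma_L$ embeds in ${\mathfrak S}_j\times W'$, where $W'$ is the group of isometries of the Picard lattice
of the contracted surface which fix the canonical class. For $e+j=5,6,7,8,9$, the order of $W'$ is at most $120,12,2,2,1$
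respectively. In all cases we find
\begin{equation}\label{eq:order}
|\Gamma_L|\le(9-e)!\,.
\end{equation}
Hence $d(X)\ge576$ for $\tE_7$, and $d(X)\ge17280$ for $\tE_8$.

\smallskip
\emph{Type $\tE_6$.} If $\Gamma_L$ preserves each of the two curves at infinity, we contract one of them and apply
\eqref{eq:order} with $e=3$. This gives $|\Gamma_L|\le6!$. Suppose that $\Gamma_L$ interchanges them, and take $\Sigma$ as
above on $S$. The two curves meet, so neither belongs to $\Sigma$. Their sum is anticanonical, so each member of $\Sigma$
meets exactly one of them. Hence $\Sigma$ is divided into two parts of equal size $i$, which $\Gamma_L$ interchanges, and
$i\in\{2,3\}$. Then $|\Gamma_L|\le2(i!)^2|W'|\le144$. In both cases $[\Gamma:\Gamma_L]\ge144$.

\smallskip
\emph{Type $\tD_4$.} The stabilizer in $W(\tE_6)$ of a triple of coplanar lines has order $1152$, so it equals $\Gamma$.
It acts on the orthogonal complement of the three lines as the reflection group $W({\mathsf F}_4)$. Our three lines are
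concurrent, and blowing up their common point gives a completion of $X$ of type $\tD_4$. Since $X_L$ is rational,
Lemma \ref{lem:DE} shows that $(*)$ fails over $L$. So $\Gamma_L$ fixes a nonzero vector in the orthogonal complement, and
hence lies in a proper parabolic subgroup of $W({\mathsf F}_4)$. Such a subgroup has order at most $48$. Thus $d(X)\ge24$.

\smallskip
The opposite inequalities are given by Theorem \ref{thm:bound}.
\end{proof}

We end with two examples on the limits of these results. The first shows that smoothness is needed in
Theorem \ref{thm:criterion}.

\begin{example}
The normal surface $X:x^2-ty^2=z^4$ is rational over $K$, and $X_\bK$ has an $\A^1$-fibration of affine type. Completing the
projection to the $z$-line gives a boundary consisting of a smooth fiber and two conjugate sections of
self-intersection $-2$. This is of type (II), so $X$ has no $\A^1$-fibration of affine type by Theorem \ref{thm:affine}.
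It has none of complete type either. Indeed, the class group of $X_\bK$ is finite, so a multiple of a general fiber is the
divisor of a regular function. This function is constant on the other general fibers, and hence is a nonconstant regular
function on the base curve.
\end{example}

The second shows that Theorem \ref{thm:affinefamily} has no analogue, with any bound, for fibers of dimension three.
It uses the correspondence between cylinders and $G_a$-actions on cones due to Kishimoto-Prokhorov-Zaidenberg \cite{KPZ}.

\begin{example}
Let $S\to\BP^1_K$ be a smooth projective model of the conic fibration of type $\tD_n$ in the proof of
Theorem \ref{thm:sharp}, and let $F$ be a fiber over a rational point. Over $\bK$, the complement $U$ of a section and of
suitable fibers is the product of $\A^1$ and an open subset of $\A^1$, so $\Pic U=0$. Let $H_0$ be an ample divisor on $S$.
For large $m$, the divisor $H=H_0+mF$ has a section $h$ over $\bK$ whose zero set is exactly the complement of $U$.
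Put $R=\bigoplus_{j\ge0}H^0(S,jH)$. Then $R_\bK[1/h]=\SO(U)[h^{\pm1}]$, so the normal affine threefold $\Spec R_\bK$ has a
nontrivial $G_a$-action. The same then holds for the general fibers of a family with generic fiber $\Spec R$.

Suppose that $R_L$ has a nonzero locally nilpotent derivation $\delta$. Passing to its top component, we may assume that
$\delta$ is homogeneous. Choose a homogeneous $v$ with $\delta v\ne0$ and $\delta^2v=0$. Inverting the nonzero homogeneous
elements of the kernel turns $R_L$ into $M[u^{\pm1}][v]$, where $M$ is a field in degree zero and $\deg u>0$. The part of
degree zero is a polynomial ring in one variable over $M$, and its field of fractions is $L(S)$. So $S_L$ is ruled, and
$[L:K]\ge2^n$.
\end{example}

\end{document}
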